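\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Lemmens--Seidel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the maximum number of equiangular lines in $\R^d$ with common angle $\arccos(1/5)$ is $\max\{276,\lfloor(3d-3)/2\rfloor\}$ for $d\geq 23$, as conjectured by Lemmens and Seidel. We show that any $n\geq 277$ such lines can be oriented so that at most $n$ pairs form an obtuse angle. The sharp bound then follows from the fact that a $\pm1$ matrix of order $n$ has Frobenius norm $n$. The argument uses only elementary linear algebra and has no case analysis. It also covers the angle $\arccos(1/3)$.
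\end{abstract}

\section{Introduction}

Lines through the origin of $\R^d$ are \emph{equiangular} if all pairs of them meet at the same angle. The question of how many such lines there can be goes back to van Lint and Seidel \cite{vLS}. Gerzon's bound $d(d+1)/2$ (see \cite{LS}) is attained by $28$ lines in $\R^7$ and by $276$ lines in $\R^{23}$, whose angles are $\arccos(1/3)$ and $\arccos(1/5)$.

Write $N_\alpha(d)$ for the largest number of equiangular lines in $\R^d$ whose angle is $\arccos(\alpha)$. Lemmens and Seidel \cite{LS} proved the first of the following two theorems in 1973 and conjectured the second.

\begin{theorem}[\cite{LS}]\label{thm:third}
For every $d\geq 7$, $N_{1/3}(d)=\max\{28,\,2d-2\}$.
\end{theorem}

\begin{theorem}[\cite{LS,CKLY,Yoshino}]\label{thm:main}
The number $N_{1/5}(d)$ equals $276$ if $23\leq d\leq 185$, and equals $\lfloor(3d-3)/2\rfloor$ if $d\geq 185$.
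\end{theorem}

Neumaier \cite{Neumaier} obtained Theorem \ref{thm:main} for large $d$. The first complete proof is divided according to the so-called base size of the set of lines. It combines the work of Lemmens and Seidel \cite{LS} (see also Lin and Yu \cite{LY}), of Cao, Koolen, Lin, and Yu \cite{CKLY}, and of Yoshino \cite{Yoshino}. For arbitrary $\alpha$, Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} found the limit of $N_\alpha(d)/d$, following \cite{Bukh,BDKS,JP}, and Balla \cite{Balla} introduced a matrix projection method that gives bounds in every dimension. Recent results for other particular angles appear in \cite{GJTW,GL2}.

The work closest to ours is the second proof of Theorem \ref{thm:main}, due to Ge and Liu \cite{GL}. They start from an inequality of Balla and, by an optimization in two cases, show that the graph of obtuse angles can be taken to have maximum degree at most $14$. They then distinguish cases according to the position of $2$ in the spectrum of this graph. In the hardest case they bound the multiplicity of the second eigenvalue, with further cases on degree, cyclomatic number, and girth, and with an estimate from the theory of nodal domains.

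The proof given here counts edges instead. It rests on the following statement, which does not involve the dimension and which, to our knowledge, is new.

\begin{theorem}\label{thm:edges}
Any $n\geq 277$ equiangular lines with common angle $\arccos(1/5)$ can be oriented so that at most $n$ pairs of them form an obtuse angle.
\end{theorem}

There are three steps. First, all the lines lie fairly close to one axis (Lemma \ref{lem:axis}). Second, once they are oriented along this axis, the graph of obtuse angles has maximum degree at most $5$ (Lemma \ref{lem:degree}). Third, an explicit test vector shows that this graph has at most $n$ edges (Lemma \ref{lem:edges}). Theorem \ref{thm:edges} forces the Gram matrix to have a large eigenvalue, and one trace identity turns this into the upper bound in Theorem \ref{thm:main} (Lemma \ref{lem:rank}). No external result is quoted in the proof of the upper bound. In particular, we need neither second eigenvalue multiplicities, nor the Perron--Frobenius theorem, nor any classification of graphs.

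Several ingredients come from earlier work. The orientation by a top eigenvector, the estimate $\lambda>60$ below, and the inequality \eqref{eq:balla} are due to Balla \cite{Balla}; we include their short proofs. Balla also improves degree bounds by means of test vectors on small subgraphs. Comparing two vertex sets with no edges between them is a standard device, used for equiangular lines in \cite{JTYZZ}, and Ge and Liu \cite{GL} apply it after deleting the neighborhood of a small subgraph of spectral radius greater than $2$. Bounding the rank of a Gram matrix by traces is classical \cite{LS,BDKS,Balla}. What we add is the simple form \eqref{eq:axis} of Balla's inequality, the edge bound, and the observation that the edge bound gives the exact answer.

\section{Preliminaries}

\subsection{Notation and definitions}

For a graph $G=(V,E)$, let $A_G$ be its adjacency matrix and $\Delta_G$ its maximum degree. For $W\subseteq V$, let $e(W)$ be the number of edges with both ends in $W$. The indicator vectors of a set $W$ and of a single element $u$ are $\one_W$ and $\delta_u$. The symbols $I$, $J$, and $\one$ stand for the identity matrix, the all-ones matrix, and the all-ones vector. Inequalities between vectors are coordinatewise. Symmetric matrices carry the inner product $\ip{X}{Y}=\tr(XY)$ and the corresponding norm, so that $\ip{X}{vv^\top}=v^\top Xv$.

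For $q>1$, a \emph{$q$-system} is a finite set of vectors of squared length $q$ in which any two distinct vectors have inner product $\pm1$. Its \emph{graph} has these vectors as vertices, two of them being adjacent when their inner product is $-1$.

\subsection{From equiangular lines to graphs}

Given equiangular lines with angle $\arccos(1/q)$, we obtain a $q$-system by choosing a vector of length $\sqrt q$ on each line. The sign of each vector is at our disposal. A $q$-system in $\R^d$ with graph $G$ has Gram matrix
\begin{equation}\label{eq:gram}
M=(q-1)I+J-2A_G,
\end{equation}
which is therefore positive semidefinite of rank at most $d$. Conversely, if $G$ is a graph for which \eqref{eq:gram} is positive semidefinite of rank at most $d$, then \eqref{eq:gram} is the Gram matrix of a $q$-system in $\R^d$.

\section{Proofs}

\subsection{Counting edges in the graph of a large system}

We begin with the edge bound for graphs of small degree.

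\begin{lemma}\label{lem:edges}
Let $G=(V,E)$ be the graph of a $5$-system of size $n\geq 277$. If $\Delta_G\leq 5$, then $|E|\leq n$.
\end{lemma}

\begin{proof}
Put $B=2I-A_G$. Since $M=2B+J$ is positive semidefinite, $h^\top Bh\geq 0$ whenever $h\perp\one$. Assuming $|E|>n$, we construct an $h$ that violates this.

Delete vertices of degree at most $1$, one at a time, for as long as possible. Edges outnumber vertices throughout, so we reach a subgraph with minimum degree at least $2$ and with a vertex $u$ of degree at least $3$. In this subgraph, choose distinct neighbors $x_1,x_2,x_3$ of $u$, then a neighbor $y_i\neq u$ of each $x_i$, and then a neighbor $w_i\neq x_i$ of each $y_i$. Other coincidences among these vertices are allowed. Set
\[
f=4\delta_u+\sum_{i=1}^3\bigl(3\delta_{x_i}+2\delta_{y_i}+\delta_{w_i}\bigr),
\qquad\text{so that}\quad \one^\top f=22.
\]
By construction,
\[
A_G\delta_u\geq\sum_{i=1}^3\delta_{x_i},\quad
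A_G\delta_{x_i}\geq\delta_u+\delta_{y_i},\quad
A_G\delta_{y_i}\geq\delta_{x_i}+\delta_{w_i},\quad
A_G\delta_{w_i}\geq\delta_{y_i}.
\]
Adding these with the coefficients of $f$ gives $A_Gf\geq 2f+\delta_u$. As $f\geq0$, it follows that
\[
f^\top Bf\leq -f(u)\leq -4.
\]

Let $U$ consist of all vertices having a neighbor in the support of $f$. Then $U$ contains this support, and $|U|\leq 10\cdot5=50$. Put $W=V\setminus U$ and $m=|W|\geq 227$. We have $f^\top B\one_W=0$, because $W$ neither meets the support of $f$ nor is joined to it. At most $5|U|$ edges meet $U$, so $e(W)>n-5|U|=m-4|U|\geq m-200$, and hence
\[
\one_W^\top B\one_W=2m-2e(W)<400.
\]
The vector $h=f/22-\one_W/m$ is orthogonal to $\one$, yet
\[
h^\top Bh<-\frac{4}{22^2}+\frac{400}{m^2}=\frac{400}{m^2}-\frac{400}{220^2}<0.\qedhere
\]
\end{proof}

The degree hypothesis holds as soon as the vectors lean far enough in a common direction.

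\begin{lemma}\label{lem:degree}
Let $\C$ be a $5$-system with graph $G$. If some unit vector $z$ satisfies $\ip{z}{v}>\sqrt{7/8}$ for all $v\in\C$, then $\Delta_G\leq 5$.
\end{lemma}

\begin{proof}
Suppose that $u\in\C$ has six neighbors $u_1,\dots,u_6$, and let $p=3u+u_1+\dots+u_6$. Then
\[
\|p\|^2=45-36+30+\sum_{i\neq j}\ip{u_i}{u_j}\leq 69,
\]
whereas $\|p\|^2\geq\ip{z}{p}^2>81\cdot\frac78>70$.
\end{proof}

The next lemma supplies such a direction. This is the step responsible for the number $276$.

\begin{lemma}\label{lem:axis}
For every $5$-system $\C=\{v_1,\dots,v_n\}$ with $n\geq 277$, there is a unit vector $z$ such that $\ip{z}{v}^2>7/8$ for all $v\in\C$.
\end{lemma}

\begin{proof}
Put $s=n+24>300$, and let $\lambda$ be the largest eigenvalue of the Gram matrix $M$. Since $M$ is positive semidefinite, $ns=\tr M^2\leq\lambda\tr M=5n\lambda$. Also, every row of $M$ has absolute sum $n+4$. Thus
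\[
60<\lambda\leq n+4.
\]
The matrix $\sum_i v_iv_i^\top$ has the same nonzero eigenvalues as $M$. Let $z$ be a unit eigenvector of it for $\lambda$, so that
\[
\sum_i\ip{z}{v_i}v_i=\lambda z,\qquad \sum_i\ip{z}{v_i}^2=\lambda .
\]
Fix $v\in\C$, and write $a=\ip{z}{v}$ and $b_i=\ip{z}{v_i}\ip{v}{v_i}$. The last display gives
\[
\sum_i b_i=\lambda a,\qquad \sum_i b_i^2=\lambda+24a^2 .
\]
With $t=\lambda a/s$, consider the symmetric matrices
\[
X=12\,(zv^\top+vz^\top),\qquad Y=\sum_i(b_i-t)\,v_iv_i^\top .
\]
For every $k$,
\[
\ip{Y}{v_kv_k^\top}=24(b_k-t)+\sum_i(b_i-t)=24b_k=\ip{X}{v_kv_k^\top}.
\]
Hence $X-Y$ is orthogonal to $Y$, and so $\|Y\|^2\leq\|X\|^2$. Here
\[
\|Y\|^2=24\sum_i(b_i-t)b_i=24\Bigl(\lambda+24a^2-\frac{\lambda^2a^2}{s}\Bigr),
\qquad \|X\|^2=24\,(60+12a^2).
\]
We arrive at Balla's inequality
\begin{equation}\label{eq:balla}
\lambda-60\leq a^2\Bigl(\frac{\lambda^2}{s}-12\Bigr).
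\end{equation}
Since $12>60^2/s$, the right-hand side is at most $a^2(\lambda-60)(\lambda+60)/s$. Cancelling the positive factor $\lambda-60$ leaves
\begin{equation}\label{eq:axis}
a^2\geq\frac{s}{\lambda+60}\geq\frac{n+24}{n+64}\geq\frac{301}{341}>\frac78.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Represent the lines by a $5$-system, and take $z$ from Lemma \ref{lem:axis}. Replace $v$ by $-v$ whenever $\ip{z}{v}<0$. The graph of the resulting system has maximum degree at most $5$ by Lemma \ref{lem:degree}, and so has at most $n$ edges by Lemma \ref{lem:edges}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The lower bounds are classical (see \cite{LS} and \cite[Chapter 11]{GR}). We recall the constructions.

\begin{lemma}\label{lem:lower}
$N_{1/5}(23)\geq 276$, and $N_{1/5}(d)\geq\lfloor(3d-3)/2\rfloor$ for all $d\geq 2$.
\end{lemma}

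\begin{proof}
The Witt design consists of $253$ seven-element subsets of $\{1,\dots,23\}$, called blocks, any two of which share one or three points \cite[Chapter 10]{GR}. In $\R^{24}$, with coordinates $0,\dots,23$, take the vectors
\[
p_K=\one_K-\tfrac14\one\quad(K\text{ a block}),\qquad
r_i=\delta_0+2\delta_i-\tfrac14\one\quad(1\leq i\leq 23).
\]
Their inner products are $\ip{p_K}{p_L}=|K\cap L|-2$, $\ip{p_K}{r_i}=2\cdot\one_K(i)-1$, and $\ip{r_i}{r_j}=1+4\delta_i(j)$. All of them are orthogonal to $4\delta_0+\one$. Thus they form a $5$-system of size $276$ in a space of dimension $23$.

Next write $d-1=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $G$ consist of $k$ disjoint triangles and $\varepsilon$ isolated vertices. It has $3k+\varepsilon=\lfloor(3d-3)/2\rfloor$ vertices, and $4I-2A_G$ is positive semidefinite of rank $2k+\varepsilon=d-1$. Therefore $4I+J-2A_G$ is the Gram matrix of a $5$-system in $\R^d$.
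\end{proof}

The dimension enters the upper bound only through the following lemma.

\begin{lemma}\label{lem:rank}
If a $5$-system of size $n\geq 6$ in $\R^d$ has a graph with at most $n$ edges, then $n\leq(3d-3)/2$.
\end{lemma}

\begin{proof}
Let $E$ be the edge set. By \eqref{eq:gram}, the largest eigenvalue of the Gram matrix $M$ satisfies
\begin{equation}\label{eq:rayleigh}
\lambda\geq\frac{\one^\top M\one}{n}=n+4-\frac{4|E|}{n}\geq n.
\end{equation}
Every entry of $M-6I$ is $\pm1$, so the squares of its eigenvalues add up to $n^2$. One of these eigenvalues is $\lambda-6\geq n-6\geq0$, and at least $n-d$ others equal $-6$. Hence
\begin{equation}\label{eq:trace}
(n-6)^2+36(n-d)\leq n^2,
\end{equation}
which simplifies to $2n\leq 3d-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$ equiangular lines in $\R^d$ with angle $\arccos(1/5)$. If $n\geq277$, then $n\leq(3d-3)/2$ by Theorem \ref{thm:edges} and Lemma \ref{lem:rank}. Consequently
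\[
N_{1/5}(d)\leq\max\Bigl\{276,\Bigl\lfloor\frac{3d-3}{2}\Bigr\rfloor\Bigr\}
\]
for every $d$. By Lemma \ref{lem:lower}, equality holds for $d\geq 23$. The two terms of the maximum coincide at $d=185$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:third}}

For this angle no counterpart of Lemma \ref{lem:edges} is needed.

\begin{proof}[Proof of Theorem \ref{thm:third}]
The $28$ vectors $\sqrt2\,(\delta_i+\delta_j-\frac14\one)$ with $1\leq i<j\leq 8$ form a $3$-system in the hyperplane $\one^\perp$ of $\R^8$. If $G$ is a perfect matching on $2d-2$ vertices, then $2I+J-2A_G$ is positive semidefinite of rank at most $d$. This gives the lower bound.

Now take a $3$-system of size $n\geq 29$ in $\R^d$. Repeat the proof of Lemma \ref{lem:axis} with $s=n+8>36$ and $X=4(zv^\top+vz^\top)$. This time $12<\lambda\leq n+2$, both $X$ and $Y$ have inner product $8b_k$ with $v_kv_k^\top$, and
\[
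8\Bigl(\lambda+8a^2-\frac{\lambda^2a^2}{s}\Bigr)=\|Y\|^2\leq\|X\|^2=8\,(12+4a^2).
\]
Thus $\lambda-12\leq a^2(\lambda^2/s-4)\leq a^2(\lambda^2-12^2)/s$, and so $a^2\geq(n+8)/(n+14)>7/9$.

Choose the signs so that $\ip{z}{v}>0$ for every vector $v$ of the system. If a vertex $u$ had two neighbors $u_1,u_2$, then $p=u+u_1+u_2$ would satisfy $7<\ip{z}{p}^2\leq\|p\|^2\leq 9-4+2=7$. Hence $|E|\leq n/2$, and $\lambda\geq n+2-4|E|/n\geq n$. All entries of $M-4I$ are $\pm1$, so as in Lemma \ref{lem:rank} we get $(n-4)^2+16(n-d)\leq n^2$. That is, $n\leq 2d-2$.
\end{proof}

\section{Concluding remarks}

Both numbers in Theorem \ref{thm:edges} are best possible. By Lemma \ref{lem:rank}, its conclusion fails for the $276$ lines in $\R^{23}$. By \eqref{eq:rayleigh}, the lines coming from $n/3$ disjoint triangles, for which $\lambda=n$ when $n\geq 6$, have at least $n$ obtuse pairs in every orientation.

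The proof also identifies the extremal configuration for odd $d\geq187$. In that case $n=(3d-3)/2\geq 277$ gives equality in \eqref{eq:trace}, and hence in \eqref{eq:rayleigh}. So $M\one=n\one$, which means that the graph is $2$-regular, and all other eigenvalues of $M$ are $0$ or $6$. Then $2$ and $-1$ are the only eigenvalues of $A_G$, and $G$ is a disjoint union of triangles.

It is Lemma \ref{lem:edges} that is special to the angle $\arccos(1/5)$. For the angle $\arccos(1/(2k-1))$, one would like an orientation whose graph has average degree at most $k-1$, and such an orientation would force $\lambda\geq n$. For $k=5$ it need not exist. Indeed, there are arbitrarily large $5$-regular graphs with second largest eigenvalue at most $4$ \cite{MSS}, and for these $8I+J-2A_G$ is positive semidefinite with largest eigenvalue $n-2$. We make no claim about $N_{1/7}(d)$.

\begin{thebibliography}{99}

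\bibitem{Balla}
I.~Balla, Equiangular lines via matrix projection, arXiv:2110.15842.

\bibitem{BDKS}
I.~Balla, F.~Dr\"axler, P.~Keevash, and B.~Sudakov, Equiangular lines and spherical codes in Euclidean space, \emph{Invent. Math.} 211 (2018), 179--212.

\bibitem{Bukh}
B.~Bukh, Bounds on equiangular lines and on related spherical codes, \emph{SIAM J. Discrete Math.} 30 (2016), 549--554.

\bibitem{CKLY}
M.-Y.~Cao, J.~H.~Koolen, Y.-C.~R.~Lin, and W.-H.~Yu, The Lemmens--Seidel conjecture and forbidden subgraphs, \emph{J. Combin. Theory Ser. A} 185 (2022), 105538.

\bibitem{GL}
C.~Ge and S.~Liu, A new proof of the Lemmens--Seidel conjecture, arXiv:2511.03396.

\bibitem{GL2}
C.~Ge and S.~Liu, New bounds for equiangular lines and Balla's conjecture, arXiv:2606.29392.

\bibitem{GR}
C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{GJTW}
T.~Gossett, Z.~Jiang, A.~Teets, and Z.~Wellner, Classification of equiangular lines with fixed angle $\arccos(1/(1+2\sqrt2))$, arXiv:2603.02469.

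\bibitem{JP}
Z.~Jiang and A.~Polyanskii, Forbidden subgraphs for graphs of bounded spectral radius, with applications to equiangular lines, \emph{Israel J. Math.} 236 (2020), 393--421.

\bibitem{JTYZZ}
Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao, Equiangular lines with a fixed angle, \emph{Ann. of Math.} 194 (2021), 729--743.

\bibitem{LS}
P.~W.~H.~Lemmens and J.~J.~Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.

\bibitem{LY}
Y.-C.~R.~Lin and W.-H.~Yu, Equiangular lines and the Lemmens--Seidel conjecture, \emph{Discrete Math.} 343 (2020), 111667.

\bibitem{vLS}
J.~H.~van Lint and J.~J.~Seidel, Equilateral point sets in elliptic geometry, \emph{Indag. Math.} 28 (1966), 335--348.

\bibitem{MSS}
A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava, Interlacing families I: Bipartite Ramanujan graphs of all degrees, \emph{Ann. of Math.} 182 (2015), 307--325.

\bibitem{Neumaier}
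A.~Neumaier, Graph representations, two-distance sets, and equiangular lines, \emph{Linear Algebra Appl.} 114/115 (1989), 141--156.

\bibitem{Yoshino}
K.~Yoshino, The Lemmens--Seidel conjecture for base size $5$, arXiv:2209.08308.

\end{thebibliography}

\end{document}
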